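# Exact Bounds and Sign Rules for the Current in a Superconducting Vortex

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, with proofs, when the Andreev bound states carry the current of a vortex in a clean layered s-wave superconductor. In the core, one level per trajectory accounts for the whole current up to a relative error of order $T/\Delta_0+r/\xi$, apart from logarithms. The bound is uniform in the order-parameter profile, and a similar bound holds for the transport current through a deformed, pinned vortex. Neither restriction can be dropped. Near $T_c$ a sum rule cancels the current of this level, and far from the core the bound-state current exceeds the total by a factor proportional to $\sqrt{r/\xi}$. We also prove that the current at the center of a vortex with winding number $n$ has the sign $(-1)^{n+1}$ at all temperatures $0<T<T_c$, and we obtain the self-consistent core current in closed form for $T\to T_c$. The reversed current of the $4\pi$ vortex survives in this limit, within a radius $1.382\,\xi_0$.

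## I. Introduction

We consider the equilibrium current of a pancake vortex at distances small compared with the penetration depth. Two lengths matter there. The length $\xi=\hbar v_f/\Delta_0(T)$ sets the size of the core and diverges at $T_c$. The length $\xi_0=\hbar v_f/2\pi T_c$ sets the range over which the current responds to the order parameter, and stays finite.

A clean core contains the bound states of Caroli, de Gennes and Matricon [1,2]. Kramer and Pesch [3] kept only the pole of the lowest level and found that the core develops an inner scale $\xi_1\propto T$. Their approximation is still the standard analytical tool [4].

Rainer, Sauls and Waxman (RSW) [5] resolved the current in energy. From self-consistent numerical solutions, and from a model with a rigid order parameter, they concluded that bound states carry both the circulating current and any transport current in the core. They also discovered that the current is reversed in the core of a $4\pi$ vortex. They attributed the current far from the core to the continuum, and stated that the reversal disappears as $T\to T_c$.

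Other numerical studies have separated the bound and scattering contributions, which can have opposite signs [6,7]. They have also included impurities [8] and an applied flow [9]. For winding number $n$, the $n$ anomalous branches [10], the even–odd effect in the density of states [11] and the self-consistent profiles [12] are known. Counterflow due to core states has been found in models of superfluid Fermi gases [13,14]. To our knowledge, there is no error bound for the bound-state picture, and no general result for the direction of the core current.

We supply both. Section II bounds the net current of all states other than the lowest level, Eqs. (12), (17) and (21). It then shows how the picture fails at high temperature and at large distance, Eqs. (24) and (25). These results require only general properties of the order parameter, so they hold for any self-consistent solution that has those properties. Section III gives the sign rule, Eq. (27), and the self-consistent current near $T_c$, Eq. (29). Equations (25) and (29) revise the two statements of RSW just mentioned.

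## II. Analytical Results

We take a circular Fermi surface and neglect the vector potential, as in Ref. [5]. Energies and temperatures are in units of $\Delta_0(T)$, lengths in units of $\xi$, and current densities in units of $eN_fv_f\Delta_0$. Here $N_f$ is the density of states per spin. Angular brackets denote the average over directions $\hat{\bf k}$. The letters $C$ and $c$ denote positive constants that may change from line to line.

### A. Andreev Hamiltonian

On the trajectory ${\bf r}+s\hat{\bf k}$ through the point of observation,

$$H=\begin{pmatrix}-i\partial_s+D&\Delta\\ \Delta^*&i\partial_s+D\end{pmatrix},\qquad \Delta=W+iU,\qquad|\Delta|\le1. \tag{1}$$

The functions $W$, $U$ and the Doppler shift $D$ are real.

For an energy $z=i\omega$ with ${\rm Re}\,\omega>0$, the solutions that decay at $-\infty$ and $+\infty$ are proportional to $(-ia,1)$ and $(1,-ib)$. The amplitudes obey the Riccati equations [15]

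$$a'=\Delta-2(\omega+iD)a-\Delta^*a^2,\qquad -b'=\Delta^*-2(\omega+iD)b-\Delta b^2 . \tag{2}$$

Matching the solutions at $s=0$ gives

$$G(z)\equiv{\rm tr}\,(H-z)^{-1}(0,0)=ig,\qquad g=\frac{1-ab}{1+ab},\qquad {\rm Im}\,g=-\frac{2\,{\rm Im}(ab)}{|1+ab|^2}. \tag{3}$$

The normalized density of states is ${\cal N}(\epsilon)={\rm Im}\,G(\epsilon+i0)$. The current is

$${\bf j}=\langle\hat{\bf k}\,I\rangle,\qquad I=4\pi T\sum_{m\ge0}{\rm Im}\,g(i\omega_m),\qquad\omega_m=(2m+1)\pi T. \tag{4}$$

This is the Matsubara form of $I=-\int{\cal N}\tanh(\epsilon/2T)\,d\epsilon$. At $T=0$ the sum becomes an integral.

A level $\epsilon_l$ with weight $w_l=|\psi_l(0)|^2$ adds $w_l/(\epsilon_l-z)$ to $G$. It therefore contributes

$$I_l=-\pi w_l\tanh(\epsilon_l/2T). \tag{5}$$

We write ${\bf j}_0$ for the current of the level nearest zero energy, ${\bf j}_b$ for that of all levels with $|\epsilon_l|<1$, and ${\bf j}_c={\bf j}-{\bf j}_b$ for that of the continuum.

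For a circular vortex, $\Delta=F(r)e^{in\varphi}$ with $n\ge1$, the symbol $j$ denotes the azimuthal component. Put ${\bf r}=\zeta\hat{\bf k}+\eta\,\hat{\bf z}\times\hat{\bf k}$. After removing a constant phase,

$$\Delta(s)=F(r_s)\Big(\frac{\zeta+s+i\eta}{r_s}\Big)^n,\qquad r_s=|\zeta+s+i\eta|,\qquad\hat{\bf k}\cdot\hat{\boldsymbol\varphi}=-\eta/r. \tag{6}$$

We use two estimates, proved in Appendix A for real $\omega>0$. The first is

$$|a|\le\rho\equiv\sqrt{\omega^2+1}-\omega\le1/2\omega. \tag{7}$$

The second compares $a$ with the amplitude $\tilde a$ for another order parameter $|\tilde\Delta|\le1$ and $\tilde D=0$:

$$|a(0)-\tilde a(0)|\le\frac{2}{1-\rho^2}\int_{-\infty}^0e^{2\omega s}\big(|\Delta-\tilde\Delta|+|D|\big)\,ds . \tag{8}$$

The mirror images of these estimates hold for $b$.

### B. The current carried by the lowest bound state

Consider a trajectory along which $W$ changes sign, in the sense that for some $R\ge1$

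$$W(s)\,{\rm sgn}\,s\ge\tfrac12\qquad\text{for }|s|\ge R. \tag{9}$$

We assume no symmetry and no smoothness. With $Q=|U|+|D|$, define

$$\delta=\sup_x\int_x^{x+1}Q\,ds,\qquad\mu=\sup Q\ge\delta,\qquad P(s)=\frac1L\exp\Big(-2\int_0^sW\Big), \tag{10}$$

where $L$ normalizes $P$ to one. Then $1\le L\le C$.

*There are constants $E$ and $\delta_0$, depending only on $R$, such that for $\delta\le\delta_0$ exactly one level lies in $|\epsilon|<E$. It satisfies*

$$\epsilon_0=\int P\,(D+U)\,ds+O(\delta^3),\qquad w_0=\frac1L+O(\delta^2), \tag{11}$$

*and at every temperature $T\ge0$*

$$|I-I_0|\le C\,\delta\,\big[1+\ln(\mu/\delta)\big]. \tag{12}$$

*All constants depend only on $R$.*

The leading terms of (11) are the familiar ones [1,3]. The new statement is (12). It does not require $\mu$ to be small, which is essential for a Kramer–Pesch core.

To prove it, put $b=(1+iM_+)/(1-iM_+)$ and $a=-(1+iM_-)/(1-iM_-)$. For $s\ge0$, Eq. (2) is solved by

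$$M_+(s)=\int_s^\infty dt\;e^{-2\int_s^tW}\big[(z-D-U)+(z-D+U)M_+^2\big], \tag{13}$$

and $M_-$ obeys the mirror equation.

By (9) the kernel is at most $e^{3R-(t-s)}$. Its integral against $|z|+Q$ is therefore at most $C(|z|+\delta)$. For $|z|\le2E$, with $E$ and $\delta_0$ small, (13) is a contraction on the ball $\sup|M_+|\le1$. The fixed point is analytic in $z$, real for real $z$, and bounded by $C(|z|+\delta)$.

The corresponding spinor has logarithmic derivative $-W+O(|z|+\delta+Q)$, so it is the decaying solution. Equation (3) now reads

$$G=\frac{M_+M_--1}{\Sigma},\qquad\Sigma=M_+(0)+M_-(0), \tag{14}$$

and (13) gives

$$\Sigma(z)=L\Big[z-\int P\,(D+U)\,ds\Big]+O\big((|z|+\delta)^3\big). \tag{15}$$

Fix $E$ small, and then $\delta_0\ll E$, so that $|\Sigma-Lz|\le LE/2$ on $|z|=E$. By Rouché's theorem $\Sigma$ has exactly one zero inside this circle. It is real, since complex zeros come in conjugate pairs. Equation (15) places it at $O(\delta)$ and then yields $\epsilon_0$ in (11). Cauchy's estimate on a circle of radius $\delta$ gives $\Sigma'(\epsilon_0)=L+O(\delta^2)$, which yields $w_0$.

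Let $G^0$ belong to $U=D=0$. The contraction property shows that this change alters $M_\pm$ by $O(\delta)$. The function

$$h(z)=G-G^0-\frac{w_0}{\epsilon_0-z}-\frac1{Lz}$$

is thus $O(\delta)$ on $|z|=E$. It is analytic inside the circle, so it is $O(\delta)$ there as well. Since $G^0(i\omega)$ is imaginary,

$$X(\omega)\equiv{\rm Im}\,g+\frac{w_0\epsilon_0}{\epsilon_0^2+\omega^2}=-{\rm Re}\,h(i\omega)=O(\delta)\qquad(\omega\le E).$$

For $\omega\ge E$, apply (8) with $\tilde\Delta=W$, for which $\tilde a$ is real. This gives $|{\rm Im}\,a|,|{\rm Im}\,b|\le C\min(\delta,\mu/\omega)$. Using (3) and (7), and noting that the pole term is $O(\delta/\omega^2)$, we obtain for all $\omega>0$

$$|X(\omega)|\le C\min\big(\delta,\ \delta/\omega,\ \mu/\omega^2\big). \tag{16}$$

Finally, $I-I_0=4\pi T\sum_mX(\omega_m)$. The right side of (16) is nonincreasing, so $\pi T$ times its Matsubara sum is at most its integral over $\omega>0$. This proves (12).

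### C. The circulating current in the core

Let $n=1$, and let $F$ be nondecreasing with $0\le F\le1$, as in Ref. [5]. Choose $R\ge1$ with $F(R)\ge3/4$, and $\xi_1\in[0,1]$ with $\xi_1F(r)\le r$.

*For $0<r\le r_0$ and all $T\ge0$,*

$$\Big|\frac{j(r)}{j_0(r)}-1\Big|\le C\Big(T+r\ln\frac1r\Big)\Big(1+\ln\frac{1}{\max(r,\xi_1)}\Big), \tag{17}$$

*where $r_0$ and $C$ depend only on $R$.*

For a Kramer–Pesch core, $\xi_1\ge cT$. At small $T$ the right side is then $O(T\ln\frac1T+r\ln^2\frac1r)$, which vanishes however $r$ and $T$ approach zero.

To derive (17), note that for $r\le1/4$ every trajectory obeys (9) with $R+1$ in place of $R$. Here $D=0$, and $U=\eta F(r_s)/r_s$ has the sign of $\eta$. We have $|U|\le|\eta|/r_s$ everywhere, and $|U|\ge c|\eta|$ for $R+1\le s\le R+2$. Hence $\delta\le C\int_{|s|\le R+2}|U|\,ds$. Together with (11), this gives

$$c|\eta|\le\delta\le C|\eta|\ln\frac1{|\eta|},\qquad c\,\delta\le\epsilon_0\,{\rm sgn}\,\eta\le C\delta,\qquad\mu\le\frac{|\eta|}{\max(|\eta|,\xi_1)}. \tag{18}$$

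All trajectories therefore contribute to $j_0$ with the same sign. Since $\tanh y\ge y/(1+y)$ for $y\ge0$,

$$j_0\ge\frac{c\,\langle|\eta|\delta\rangle/r}{T+r\ln(1/r)} . \tag{19}$$

By (12) and (18),

$$|j-j_0|\le\frac Cr\Big\langle|\eta|\,\delta\,\Big[1+\ln\frac1{\max(r,\xi_1)}+\ln\frac r{|\eta|}\Big]\Big\rangle .$$

Because $F$ is monotonic, $\delta$ increases with $|\eta|$, whereas $\ln(r/|\eta|)$ decreases. Chebyshev's inequality for oppositely ordered functions, with weight $|\eta|$, lets us replace the last logarithm by a constant. Division by (19) gives (17).

### D. The current through a pinned vortex

A rigid vortex in a flow violates charge conservation [5]. We therefore allow any deformation of the order of the flow:

$$\Delta({\bf r})=e^{2i{\bf p}_s\cdot{\bf r}}\big[F(r)e^{i\varphi}+\Delta_1({\bf r})\big],\qquad|\Delta_1|\le Cp_s . \tag{20}$$

The profile is as in Sec. II C and may be suppressed on a pinning center. Rescaling the energy unit by $1+O(p_s)$ restores $|\Delta|\le1$.

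On trajectories through the origin, $D={\bf p}_s\cdot\hat{\bf k}$ and $\delta\le\mu\le Cp_s$. The right side of (12) is at most $C\mu$. Thus, for small $p_s$ and uniformly in $T$,

$$\begin{aligned}{\bf j}(0)&=-\frac\pi L\Big\langle\hat{\bf k}\tanh\frac{\epsilon_0(\hat{\bf k})}{2T}\Big\rangle+O(p_s),\\ \epsilon_0(\hat{\bf k})&={\bf p}_s\cdot\hat{\bf k}+\int P(s)\,{\rm Im}\big[e^{-i\varphi_k}\Delta_1(s\hat{\bf k})\big]ds+O(p_s^2).\end{aligned} \tag{21}$$

Here $\varphi_k$ is the angle of $\hat{\bf k}$, and $P$ and $L$ refer to the undeformed vortex.

Suppose the deformation is linear in ${\bf p}_s$ up to $O(p_s^2)$. Rotations, and reflection combined with time reversal, restrict the linear term to $e^{i\varphi}[f_1(r)\,{\bf p}_s\cdot\hat{\boldsymbol\varphi}+if_2(r)\,{\bf p}_s\cdot\hat{\bf r}]$ with real $f_{1,2}$. Then

$$\epsilon_0=\gamma\,{\bf p}_s\cdot\hat{\bf k}+O(p_s^2),\qquad\gamma=1+\int Pf_2(|s|)\,ds .$$

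If $\gamma\ne0$, the first term of ${\bf j}(0)$ is of order $p_s/(p_s+T)$. The lowest level then carries the transport current with relative error $O(p_s+T)$. At $T=0$,

$${\bf j}(0)=-\frac2L\,{\rm sgn}(\gamma)\,\hat{\bf p}_s+O(p_s). \tag{22}$$

For $\gamma=1$ this is the backflow found by RSW. Its leading magnitude is unchanged by the deformation.

### E. Sum rule and high temperatures

Let $\Delta$ be any Lipschitz-continuous order parameter, with the flow included in its phase. Equations (2) and (7) give $a=\Delta(0)/2\omega+O(\omega^{-2})$ and $b=\Delta^*(0)/2\omega+O(\omega^{-2})$. The leading term of $ab$ is real, so

$${\rm Im}\,g(i\omega)=O(\omega^{-3}),\qquad\omega\ge1. \tag{23}$$

The bound states alone contribute $-\omega^{-2}\sum_lw_l\epsilon_l+O(\omega^{-4})$ to ${\rm Im}\,g$. The sum converges because $\sum_lw_l\le2\,{\rm Im}\,G(i)\le C$. Hence *the continuum exactly cancels the first energy moment of the bound-state current, at every point of every trajectory.* For $T\ge1$ we have $I=O(T^{-2})$, although $I_b=-(\pi/2T)\sum_lw_l\epsilon_l+O(T^{-3})$.

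In our units, $T\to T_c$ means $T\to\infty$. Consider the vortex of Sec. II C, with $F>0$ for $r>0$. Let $R$ and the Lipschitz constant stay bounded, as they do for the Ginzburg–Landau profile. Equations (18) and (19) give $j_0\ge cr/T$, and Sec. III A shows that $j>0$. Therefore

$$j_0(r)/j(r)\ge c\,r\,T\qquad(r\le r_0,\ T\ge1). \tag{24}$$

The lowest level now carries far more than the total current.

### F. Bound states far from the core

*Let $0\le F\le1$ and $r[1-F(r)]\to0$. For any $n\ge1$ and $T>0$, as $r\to\infty$,*

$$j_b\sim-j_c\sim A\tanh\Big(\frac1{2T}\Big)\sqrt{\frac nr},\qquad j\sim(1-Y)\frac n{2r},\qquad A=\frac{\Gamma(5/4)}{\sqrt\pi\,\Gamma(7/4)}\approx0.556 . \tag{25}$$

Here $Y$ is the Yosida function, and $j$ is the usual London current. The proof is in Appendix B.

The mechanism is that a Doppler shift $D\propto1/r$ pushes a weight $\sqrt{2|D|}$ of the BCS edge singularity into the gap. This accumulation of weight is visible in the spectra of Ref. [8]. Far from the core, the continuum therefore flows against the circulation, and the London current is the small difference of two larger terms.

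## III. Quasiclassical Results

We now determine the direction of the total current of a circular vortex. Throughout this section $T>0$ and $D=0$.

### A. The singly-quantized vortex

*If $n=1$ and $0<F\le1$ for $r>0$, then $j(r)>0$ for all $r>0$.*

The imaginary part $y={\rm Im}\,a$ obeys

$$y'=U\,(1+{\rm Re}\,a^2)-2(\omega+W\,{\rm Re}\,a)\,y . \tag{26}$$

Suppose $U>0$ for $s<0$. If $\Delta$ is set to zero for $s<-S$, then $y(-S)=0$, and (26) keeps $y\ge0$. By (8) this inequality survives the limit $S\to\infty$. Equation (26) then gives $y(0)>0$. The same argument applies after multiplying $\Delta$ and $a$ by a constant phase. Thus $a(0)$ lies in every open half-plane, bounded by a line through the origin, that contains all $\Delta(s)$ with $s<0$. The same holds for $b^*(0)$ and $s>0$.

For $\eta>0$ the phase $\theta(s)$ of (6) decreases from $\pi$ to $0$. Hence

$$\pi>\arg a>\theta(0)>\arg b^*>0,$$

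so that ${\rm Im}(ab)>0$. The sign is reversed for $\eta<0$. By (3) and (6), every trajectory with $\eta\neq0$ contributes positively to $j$ at every frequency.

### B. The center of a multiply-quantized vortex

Let $F$ be continuous, with $0<F\le\min(1,Cr)$ for $r>0$. Let $\beta(t)$ be the amplitude $b$ on a ray leaving the center. It satisfies $-\beta'=F(1-\beta^2)-2\omega\beta$, so $0<\beta<1$. Define

$$B=\int_0^\infty dt\,\frac{F(t)}t\,(1+\beta^2)\exp\Big[-2\int_0^t(\omega+F\beta)\Big]>0 .$$

*As $r\to0$,*

$$j(r)=(-1)^{n+1}\,8\pi nT\,r\sum_{m\ge0}\frac{\beta(0)\,B}{[1+(-1)^n\beta(0)^2]^2}\bigg|_{\omega=\omega_m}+o(r). \tag{27}$$

*Every term of the sum is positive. The central current is therefore reversed if and only if $n$ is even.*

To derive this, apply the identity (A2) with $\tilde\Delta=W$:

$${\rm Im}\,a(0)=\int_{-\infty}^0U\;{\rm Re}\big[{\cal E}\,(1+a\tilde a)\big]\,ds .$$

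Let $r\to0$ at fixed $\hat{\bf k}$. By (8), both $a(-t)$ and $\tilde a(-t)$ tend to $(-1)^n\beta(t)$. The factor ${\cal E}(-t)$ tends to the exponential in $B$. By (6), $U(\pm t)/\eta$ is bounded and tends to $(\pm1)^{n+1}nF(t)/t$. Dominated convergence, and the mirror argument for $b$, give

$${\rm Im}\,a=(-1)^{n+1}n\eta B+o(r),\qquad{\rm Im}\,b=-n\eta B+o(r).$$

Hence ${\rm Im}(ab)=(-1)^{n+1}2n\eta\beta(0)B+o(r)$. Equations (7) and (8) give $|{\rm Im}\,g|\le C|\eta|/\omega^2$, so the limit can be taken inside the sum and the average in (4). With $\langle\eta^2\rangle=r^2/2$ we obtain (27).

The sign is that of a Josephson contact whose phase difference is slightly less than $n\pi$.

### C. The self-consistent core near $T_c$

Equation (27) does not give the size of the reversed region. For $T\to T_c$ this follows exactly from the gap equation,

$$\Delta({\bf r})=2\pi TV\sum_{m=0}^{m_c}\Big\langle\frac{2a}{1+ab}\Big\rangle , \tag{28}$$

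with fixed coupling $V$ and cutoff $m_c$. We state the result in physical units, with $x=r/\xi_0$ and $\Lambda_p=\sum_{m\ge0}(2m+1)^{-p}$.

*Take any family of nonzero continuous solutions of (28) with angular dependence $e^{in\varphi}$, such that $\sup|\Delta|\to0$ as $T\to T_c$. Then there is an amplitude $\Delta_*(T)$ such that $\Delta/\Delta_*\to x^ne^{in\varphi}$, up to a constant phase, and*

$$\frac{\pi T_c}{2eN_fv_f\Delta_*^2}\;j\ \to\ (-1)^{n+1}(n!)^2\sum_{l=0}^{n-1}\frac{(-1)^l\,\Lambda_{2n+1-2l}}{l!\,(l+1)!}\,x^{2l+1}. \tag{29}$$

*Both limits are uniform for bounded $x$.*

No positivity or monotonicity of the profile is assumed here. Appendix C proves the first limit and shows that the linearized form of (2) determines the current.

It remains to evaluate that current. Measure lengths in $\xi_0$ and energies in $2\pi T_c$, so that $2\omega_m\to\lambda=2m+1$. At the point $(x,0)$, a trajectory at angle $\alpha$ has $\Delta(s)=\Delta_*(x+se^{i\alpha})^n$. Integrating against $e^{-\lambda|s|}$ gives

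$$a=\Delta_*\sum_{p=0}^n(-1)^pc_pe^{ip\alpha},\qquad b^*=\Delta_*\sum_{p=0}^nc_pe^{ip\alpha},\qquad c_p=\frac{n!\,x^{n-p}}{(n-p)!\,\lambda^{p+1}} .$$

Only neighboring harmonics survive the angular average:

$$\langle\sin\alpha\;{\rm Im}\,g\rangle=2\langle\sin\alpha\;{\rm Im}(a^*b^*)\rangle=2\Delta_*^2\sum_{p=0}^{n-1}(-1)^pc_pc_{p+1}.$$

Summing over $m$ and setting $l=n-1-p$ gives (29).

The highest power in (29), $n\Lambda_3x^{2n-1}$, is the Ginzburg–Landau current. The lower powers are nonlocal terms, and they dominate near the center however close $T$ is to $T_c$. For $n=2$ the polynomial is $2\Lambda_3x(x^2-x_*^2)$. The current is therefore reversed inside the radius

$$r_*=x_*\xi_0=\sqrt{2\Lambda_5/\Lambda_3}\;\xi_0\approx1.382\,\xi_0 . \tag{30}$$

RSW found $1.9\,\xi_0$ at $0.4\,T_c$. The reversal drops out of Ginzburg–Landau theory because $r_*/\xi(T)\to0$, although $r_*$ itself stays finite.

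For large $n$, the sum in (29) converges locally uniformly to the Bessel function $J_1(2x)$, since $1\le\Lambda_p\le\Lambda_3$ and $\Lambda_p\to1$. Near $T_c$, a giant vortex thus contains concentric rings of alternating current. Their number grows without bound with $n$, and their boundaries approach the zeros of $J_1(2x)$, at $x\approx1.92,\ 3.51,\ 5.09,\dots$

## Conclusions

The lowest Andreev level carries the current of a singly-quantized vortex when $r\ll\xi$ and $T\ll\Delta_0$, with the error bound (17). It also carries the transport current through a deformed core. Near $T_c$, and far from the core, the total current is instead a small remainder of opposing contributions. The direction of the current at the center depends only on the parity of the winding number.

These results hold in the clean quasiclassical limit. The levels responsible for (25) lie within an energy of order $\hbar v_f/r$ of the gap edge, and a larger broadening would merge them with the continuum. Equation (12) bounds the net current of all other states, including any secondary bound states. We have not proved that self-consistent solutions exist or that they have the properties assumed in each section, and we have not determined the sign of $\gamma$ in (22).

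## Appendix

### A. Estimates for the Riccati amplitudes

A solution $(u,v)$ at energy $i\omega$ obeys $(|v|^2-|u|^2)'=2\omega(|u|^2+|v|^2)$. Decay at $-\infty$ therefore implies $|a|<1$. From (2),

$$(|a|^2)'=2\,{\rm Re}(\Delta^*a)(1-|a|^2)-4\omega|a|^2 . \tag{A1}$$

Thus $|a|'\le|\Delta|(1-|a|^2)-2\omega|a|$ on the whole line. This gives (7), because $\rho$ is the positive root of $1-\rho^2=2\omega\rho$. It also gives $|a(0)|\le\int_{-\infty}^0e^{2\omega s}|\Delta|\,ds$.

Subtract the equations for $a$ and $\tilde a$, using

$$\Delta^*a^2-\tilde\Delta^*\tilde a^2=(\Delta^*a+\tilde\Delta^*\tilde a)(a-\tilde a)+(\Delta-\tilde\Delta)^*a\tilde a .$$

The resulting linear equation integrates to

$$a(0)-\tilde a(0)=\int_{-\infty}^0{\cal E}(s)\big[(\Delta-\tilde\Delta)-(\Delta-\tilde\Delta)^*a\tilde a-2iDa\big]ds, \tag{A2}$$

where ${\cal E}(s)=\exp[-\int_s^0(2\omega+\Delta^*a+\tilde\Delta^*\tilde a)]$.

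By (A1), $-2\,{\rm Re}(\Delta^*a)\le[\ln(1-|a|^2)]'$, and likewise for $\tilde a$. Hence $|{\cal E}(s)|\le e^{2\omega s}/(1-\rho^2)$. This removes the boundary term at $-\infty$ and proves (8).

### B. Bound states at large distances

Put $\sigma=-\eta/r$. Removing the phase of $\Delta$ gives $H=H_0+{\cal V}$, with

$$H_0=-i\hat\tau_3\partial_s+\hat\tau_1,\qquad{\cal V}=\frac{n\sigma r}{2r_s^2}-[1-F(r_s)]\hat\tau_1,\qquad\|{\cal V}\|\le\nu\equiv\frac C{|\eta|}.$$

Since ${\cal V}\to0$ as $|s|\to\infty$, the spectrum in $(-1,1)$ is discrete. It lies within $\nu$ of $\pm1$. The unperturbed function is $G_0=z/\sqrt{1-z^2}$.

Let $\Phi_z(s)=(H-z)^{-1}(s,0)$, so that ${\rm Im}\,G={\rm Im}\,z\,\|\Phi_z\|_2^2$. The resolvent identity gives

$${\rm Im}\,G\le(1+\nu/{\rm Im}\,z)^2\,{\rm Im}\,G_0 . \tag{B1}$$

For $\nu<1$, take $z=\pm1+i\nu$. Each level near that edge contributes at least $w_l/2\nu$ to ${\rm Im}\,G$, so $\sum_lw_l\le C\sqrt\nu$. For $\nu\ge1$ the same bound follows from $\sum_lw_l\le C$. Thus $|\sigma|\sqrt r\,|I_b|$ is uniformly bounded.

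Now fix $\sigma\ne0$, and set $z=\pm1+y/r$ with fixed $y$ and ${\rm Im}\,y>0$. Compare $H$ with $H_0+D_0$, where $D_0=n\sigma/2r$. Three estimates apply:

1. By (B1), $\|\Phi_{z^*}\|_2=\|\Phi_z\|_2=O(r^{3/4})$.
2. The resolvent kernel of $H_0+D_0$ is $O(\sqrt r\,e^{-c|s|/\sqrt r})$.
3. The difference ${\cal V}-D_0$ is $o(1/r)$ for $|s|\le r^{3/4}$, and $O(1/r)$ everywhere.

The resolvent identity and the Schwarz inequality then give $G(z)-G_0(z-D_0)=o(\sqrt r)$. Therefore

$$r^{-1/2}\,G(\pm1+y/r)\to\pm\big[\mp(2y-n\sigma)\big]^{-1/2}.$$

For analytic functions with positive imaginary part in the upper half-plane, pointwise convergence implies convergence of the spectral measures on bounded intervals whose endpoints carry no limiting mass [16]. In this sense $\sqrt r\,{\cal N}d\epsilon$ tends to $|2y-n\sigma|^{-1/2}dy$, supported on $\pm(2y-n\sigma)>0$.

The bound states occupy a bounded range of $y$. For $\sigma>0$ their limiting weight is $\sqrt{n\sigma}$ at the lower edge and zero at the upper edge. For $\sigma<0$ the edges are exchanged. Hence

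$$\sqrt r\,I_b\to{\rm sgn}(\sigma)\sqrt{n|\sigma|}\,\tanh(1/2T).$$

Dominated convergence gives $j_b$ in (25), with $A=\langle|\sin\alpha|^{3/2}\rangle$.

For the total current, use (8) with $\tilde\Delta=e^{i\theta(0)+2iD_0s}$. Since $|\Delta-\tilde\Delta|\le o(1/r)+Cs^2/r^2$, the change in $g$ is $o(1/r)/\omega^2$, uniformly in $\hat{\bf k}$ and in $\omega\ge\pi T$. The uniform flow has $I=2(1-Y)D_0+O(D_0^3)$, where $1-Y=2\pi T\sum_m(\omega_m^2+1)^{-3/2}$. This completes the proof of (25).

### C. The order parameter near $T_c$

We use the units $\xi_0$ and $2\pi T_c$, and write $\lambda_m=2m+1$. Let ${\cal A}$ be the maximum of $|\Delta({\bf r})|e^{-r/2}$. It is attained at a point ${\bf r}_T$, which we take on the positive $x_1$ axis.

By Appendix A, $|a|$ and $|b|$ are at most $\sup|\Delta|/2\omega$, and also at most $C{\cal A}e^{r/2}/\omega$. The nonlinear term in (2) therefore changes them by $o(1)\,{\cal A}e^{r/2}/\omega$, and $1+ab\to1$ uniformly. Equation (28) becomes

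$$\Delta=K*\Delta+o(1)\,{\cal A}e^{r/2},\qquad K({\bf r})=\sum_{m\le m_c}\kappa_m\frac{\lambda_me^{-\lambda_mr}}{2\pi r}. \tag{C1}$$

Here $\kappa_m\propto1/\lambda_m$, and $\sum\kappa_m=1$ by the definition of $T_c$.

We first show that *every continuous solution of $\chi=K*\chi$ with $|\chi|\le Ce^{r/2}$ is harmonic.* In Fourier space,

$$1-\hat K=q^2S(q^2),\qquad S(u)=\sum_m\kappa_m\Big\langle\frac{\cos^2\alpha}{\lambda_m^2+u\cos^2\alpha}\Big\rangle .$$

For complex ${\bf q}$ with $|{\rm Im}\,{\bf q}|\le3/4$, put $u={\bf q}\cdot{\bf q}$. Then ${\rm Re}\,u\ge-9/16$, so $S$ is analytic and ${\rm Re}\,S\ge c(1+|u|)^{-2}$.

Given a Gaussian $\phi$, define $f$ by $\hat f=\hat\phi/S$. Shifting the contour shows that $|f|\le Ce^{-3r/4}$. By construction $f-K*f=-\nabla^2\phi$, so

$$\nabla^2(\phi*\chi)=-f*(\chi-K*\chi)=0.$$

All the integrals converge absolutely. Shrinking $\phi$ to a delta function shows that $\chi$ is harmonic.

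Now define $\chi_T({\bf x})=\Delta({\bf r}_T+{\bf x})/({\cal A}e^{r_T/2})$. It obeys $|\chi_T|\le e^{|{\bf x}|/2}$ and $|\chi_T(0)|=1$. The functions $K*\chi_T$ are locally equicontinuous. By (C1), every sequence $T\to T_c$ has a subsequence on which $\chi_T$ converges locally uniformly. The limit solves $\chi=K*\chi$, so it is harmonic, and $|\chi(0)|=1$.

Suppose $r_T\to\infty$. Axial symmetry then makes $\chi$ independent of $x_2$, so it is linear in $x_1$. It also obeys $|\chi|\le e^{x_1/2}$, which forces $\chi=0$. This contradiction shows that $r_T$ stays bounded.

Every limit of $\Delta/{\cal A}$ is thus a nonzero harmonic function with angular dependence $e^{in\varphi}$, namely $c_0r^ne^{in\varphi}$. The normalization $\max_r|c_0|r^ne^{-r/2}=1$ fixes $|c_0|$ independently of the subsequence, and we set $\Delta_*=|c_0|{\cal A}$.

The bound $|\Delta|\le{\cal A}e^{r/2}$ lets us pass to the limit in the trajectory integrals for $a$ and $b$. At bounded $r$ it also gives $|{\rm Im}\,g|\le C{\cal A}^2/\omega^2$, which justifies taking the limit term by term in (4).
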